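\documentclass{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hY}{\widehat{Y}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\mathbb{R}\!\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
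\newcommand{\sEnd}{\operatorname{\mathcal{E}\mathit{nd}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Kaledin's Tilting Generator for $T^*\Gr(2,4)$ via the Zero Section}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kaledin's method of quantization in positive characteristic produces tilting generators on symplectic resolutions. Suter and Webster determined these generators for the cotangent bundle of $\Gr(2,4)$ by realizing it as a Coulomb branch and computing in a KLRW algebra.

We give a short proof of their theorem that uses neither Coulomb branches nor diagrams. The bundles in question are determined by their restrictions to the zero section, and there the theorem becomes the decomposition of a Frobenius pushforward on a quadric.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The derived category of a variety can sometimes be described by a single noncommutative ring. Such a description comes from a vector bundle that plays the role of the free module.

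\begin{definition}
A vector bundle $E$ on a variety $Y$ is a {\bf tilting generator} if $\RHom(E,-)$ is an equivalence from $D^b(\mathsf{Coh}(Y))$ to the bounded derived category of finitely generated right $\End(E)$-modules. Two bundles are {\bf equiconstituted} if each is a summand of a finite direct sum of copies of the other.
\end{definition}

One remains within the class of tilting generators upon dualizing, twisting by a line bundle, or passing to an equiconstituted bundle.

Building on joint work with Bezrukavnikov \cite{BK04}, Kaledin \cite{Kal08} constructed tilting generators on conical symplectic resolutions. One quantizes in large characteristic $p$, splits the resulting Azumaya algebra near the central fiber, and lifts the splitting bundle to characteristic $0$. The splitting is not explicit, so it is a separate problem to say which bundle comes out.

Suter and Webster solved this problem for $T^*X$, where $X=\Gr(2,4)$. Let $\cL$ be the Pl\"ucker line bundle, $\cT$ the tautological bundle and $\cT^\perp=(\cO^{\oplus4}/\cT)^*$, all pulled back to $T^*X$. Let $\cH$ be the extension of $\cO$ by $\cL^{-2}$ with $H^1(T^*X;\cH)=0$.

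\begin{theorem}[{\cite[Th.~1.2]{SW24}}]\label{th:main}
The bundle
\[\cZ=\cO\oplus\cL^{-1}\oplus\cH\oplus(\cH\otimes\cL)\oplus\cT\oplus\cT^\perp\]
is a tilting generator on $T^*X$. Every one of Kaledin's tilting generators on $T^*X$ becomes equiconstituted with $\cZ$ after a twist by a line bundle.
\end{theorem}

The proof in \cite{SW24}, which is the only one we know of, rests on Webster's description of Kaledin's bundles on Coulomb branches \cite{Web19,Web22} and on diagrammatic computations of transition matrices. Ours starts from the definition of Kaledin's bundles and has three steps.
\begin{enumerate}
\item Two rigid bundles on the formal neighborhood of the zero section that agree on the zero section are isomorphic, provided one $H^2$ vanishes (Lemma~\ref{lem:unique}).
\item This $H^2$ vanishes in our case, and $\cZ$ is rigid (Proposition~\ref{prop:Z}). The reason is that $T^*X$ is a quotient by a Borel subgroup of $SL_2$, so its cohomology is computed by a raising operator.
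\item On the zero section, a splitting bundle is the Frobenius pushforward of a line bundle. Up to a twist, this pushforward is also the restriction of a sum of summands of $\cZ$ (Lemma~\ref{lem:frob}).
\end{enumerate}
Besides general results on coherent sheaves and the setup of the construction, we quote only three classical facts about quadrics, listed in Section~\ref{sec:quadric}. The argument also gives the multiplicities in the splitting bundle, and shows exactly which quantization parameters yield a generator.

Parts of the argument have precedents. Tseu \cite{Tse24} proved by other means that $\cZ$ is a tilting generator, and Langer \cite{Lan08} decomposed Frobenius pushforwards on all quadrics. We prove what we need of both results directly, and discuss these and other sources in Section~\ref{sec:compare}. Steps (2) and (3) use that $\Gr(2,4)$ is a quadric, and we make no claim about larger Grassmannians.

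\section{Preliminaries}

\subsection{The quadric $\Gr(2,4)$ and its vector bundles}\label{sec:quadric}
Let $\Bbbk$ be a field of characteristic not $2$. By the Krull--Schmidt theorem, bundles on a projective $\Bbbk$-scheme are isomorphic if they become so over $\bar\Bbbk$. We call a sheaf {\bf acyclic} if its cohomology vanishes in positive degrees.

Let $q$ be the Pl\"ucker form on $W=\bigwedge^2\Bbbk^4$, with bilinear form $\langle\,,\rangle$. Then $X$ is the quadric $q=0$ in $\mathbb{P}(W)$, with $\cL=\cO(1)$ and $\omega_X=\cO(-4)$. Its {\bf spinor bundles} are $\cT$ and $\cT^\perp$. We write $\cS$ (or $\cS_1,\cS_2$) for either of them, and $\cS'$ for the other. They have rank $2$ and determinant $\cO(-1)$, so $\cS^*\cong\cS(1)$ and the tautological sequences read
\begin{equation}\label{eq:taut}
0\to\cS'\to\cO^{\oplus4}\to\cS(1)\to0.
\end{equation}
We use the following classical facts.
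\begin{itemize}
\item[(Q1)] The bundles $\cO(k)$ and $\cS(k)$ have no cohomology in degrees $1,2,3$, and $H^0(\cO(k-1))=H^0(\cS(k))=0$ for $k\le0$ (see \cite[Th.~1.1]{Lan08}). By Serre duality, $\cO(k)$ and $\cS(k)$ are therefore acyclic for $k\ge-3$. For $k\ge0$ we have
\[h^0(\cO(k-2))=d(k):=k^2(k^2-1)/12.\]
\item[(Q2)] Conversely, if $\Bbbk=\bar\Bbbk$ and no twist of a bundle has cohomology in degrees $1,2,3$, then it is a direct sum of bundles $\cO(k)$ and $\cS(k)$ (Kn\"orrer \cite{Kno87}; see \cite[Th.~1.2]{Lan08}).
\item[(Q3)] Over $\C$, the bundles $\cO(-2),\cO(-1),\cO,\cO(1),\cT,\cT^\perp$ generate $D^b(\mathsf{Coh}(X))$. This is a twist of Kapranov's collection \cite[\S4]{Kap88}, with the spinor bundles moved using \eqref{eq:taut}.
\end{itemize}
For a bundle $N$ on $X$, let $\Gamma_*(N)=\bigoplus_kH^0(X;N(k))$, a graded module over $\Sym W^*$.

\begin{lemma}\label{lem:spinor}\hfill
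\begin{enumerate}
\item The bundle $\cS_1\otimes\cS_2(k)$ is acyclic for $k\ge1$.
\item $H^2(X;\cS\otimes\cS(-1))\neq0$.
\item If $N$ is $\cO(-1)$, $\cS$ or $\cS_1\otimes\cS_2(1)$, then $\Gamma_*(N)$ is generated in degrees $\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence \eqref{eq:taut} gives connecting maps
\[H^i(\cS_1\otimes\cS_2(k))\to H^{i+1}(\cS_1'\otimes\cS_2(k-1)),\]
which by (Q1) are bijective for $i\ge1$ and $k\ge-2$. Applying four of them proves (1), since $\dim X=4$. As $\cS$ and $\cS(-1)$ have no cohomology at all, two of them identify $H^0(\cS\otimes\cS(1))=\End(\cS)$ with the group in (2).

For (3), the module $\Gamma_*(\cO(-1))$ is generated by one element of degree $1$. The maps $\Gamma_*(\cO(-1))^{\oplus4}\to\Gamma_*(\cS)$ and $\Gamma_*(\cS_2)^{\oplus4}\to\Gamma_*(\cS_1\otimes\cS_2(1))$ given by \eqref{eq:taut} are onto in positive degrees, by (Q1) and (1).
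\end{proof}

\subsection{The cotangent bundle as a quotient}
Put $Y=T^*X$, with projection $\pi\colon Y\to X$; we usually omit $\pi^*$. The fiber of $Y$ over $[x]$ is $\Bbbk x\otimes(x^\perp/\Bbbk x)$. Let $SL_2$ act on $W\oplus W$ by right multiplication of row vectors. Its upper triangular subgroup $B$ acts by $(x,y)\mapsto(\alpha x,\beta x+\alpha^{-1}y)$ and preserves
\[\widetilde M=\{(x,y)\mid x\ne0,\ q(x)=0\},\qquad M=\{(x,y)\in\widetilde M\mid\langle x,y\rangle=0\}.\]
The map $(x,y)\mapsto([x],x\otimes y)$ makes $M$ a principal $B$-bundle over $Y$.

Let $\cK$ be the bundle on $Y$ associated with the standard representation of $SL_2$. It is self-dual, and the $B$-stable line in that representation gives an exact sequence
\begin{equation}\label{eq:K}
0\to\cO(-1)\to\cK\to\cO(1)\to0.
\end{equation}
This sequence splits on the zero section, where the locus $y=0$ reduces the structure group to the diagonal torus. We take $\cH=\cK(-1)$, a choice justified in Remark~\ref{rem:H}. Thus
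\[\cZ=\cO\oplus\cO(-1)\oplus\cK\oplus\cK(-1)\oplus\cT\oplus\cT^\perp.\]
These bundles are defined over $\Z[\frac12]$. They are equivariant for the squared scaling action on the fibers of $Y$, which is induced by scalar multiplication on $M$. Below, {\bf equivariant} always refers to this action.

Let $Y_n$ be the $n$th infinitesimal neighborhood of the zero section $X=Y_0$, and let $\hY$ be the formal completion. The moment map $Y\to\mathfrak{gl}_4$ is projective, with fiber $X$ over $0$. So the cohomology of a bundle on $Y$ is a finitely generated $\Bbbk[\mathfrak{gl}_4]$-module. By the theorem on formal functions, its completion at $0$ is the cohomology on $\hY$.

\subsection{Quantization}\label{sec:quant}
We recall Kaledin's construction in the form it takes on a cotangent bundle; see \cite[\S2]{BK04}, \cite{Kal08} and \cite[\S4]{BM13}. Let $\Bbbk$ have characteristic $p$. As usual in this construction, $p$ is large, meaning that finitely many primes are excluded. We identify $X$ and $Y$ with their Frobenius twists using their $\mathbb{F}_p$-structures, and write $F\colon X\to X$ for the $\Bbbk$-linear Frobenius.

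The quantizations of $Y$ compatible with scaling are the sheaves of twisted crystalline differential operators on $X$. The construction requires the center to be the Frobenius twist of $Y$, which means that the twist lies in $\mathbb{F}_p$. So the quantizations to consider are the sheaves $\cD_\lambda$ of operators on $\cO(\lambda)$ for $\lambda\in\Z$, and the quantization parameter is $\lambda$ modulo $p$. This is also the family that appears in \cite[\S2.3.1]{SW24}. By \cite[\S\S2.2--2.3]{BMR08}, $\cD_\lambda$ is an Azumaya algebra on the spectrum $Y$ of its center, and
\begin{equation}\label{eq:D}
\operatorname{gr}\cD_\lambda\cong\pi_*\cO_Y,\qquad\cD_\lambda|_X\cong\sEnd(F_*\cO(\lambda)).
\end{equation}
Here the first formula refers to the order filtration, and the second to the restriction of the Azumaya algebra to the zero section. A {\bf splitting bundle} is a bundle $\cE$ on $\hY$ with $\sEnd(\cE)\cong\cD_\lambda|_{\hY}$ as algebras. Such bundles exist \cite[\S4]{BM13}.

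\begin{definition}\label{def:kaledin}
Take a splitting bundle for $\cD_\lambda$. Lift it to $\hY_R$, where $R\subset\C$ is a complete Noetherian local ring with residue field $\Bbbk$, and extend scalars to $\C$ on each $Y_n$. An equivariant bundle on $Y_\C$ whose completion arises in this way is a {\bf Kaledin bundle} with parameter $\lambda$. {\bf Kaledin's tilting generators} are the Kaledin bundles that generate the derived category.
\end{definition}

\section{Vector bundles on $T^*\Gr(2,4)$}

\subsection{General procedure}
Call a bundle $E$ {\bf rigid} if $H^1(\sEnd E)=0$. The following criterion lets us recognize a splitting bundle without constructing it.

\begin{lemma}\label{lem:unique}
Let $V$ be a bundle on $X$ with $H^2(Y;\pi^*\sEnd V)=0$. Any two rigid bundles $E,E'$ on $\hY$ whose restrictions to $X$ are isomorphic to $V$ are isomorphic.
\end{lemma}
\begin{proof}
Write $E_n=E|_{Y_n}$. The kernel of $\sEnd E_n\to\sEnd E_{n-1}$ is $\sEnd V\otimes\Sym^nT_X$, which has no $H^2$ by hypothesis. So the finite-dimensional spaces $H^1(\sEnd E_n)$ form a surjective inverse system, with limit $H^1(\sEnd E)=0$. Hence every $E_n$ is rigid, and likewise every $E'_n$.

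We show by induction that $E_n\cong E_n'$, for which we may assume $\Bbbk=\bar\Bbbk$. Given $E_{n-1}\cong E'_{n-1}$, trivialize $E_n$ and $E_n'$ on an affine cover so that their cocycles $g,g'$ agree on $Y_{n-1}$. The ideal of $Y_{n-1}$ in $Y_n$ has square zero, so $g+z(g'-g)$ is again a cocycle. It defines a family of bundles $G_z$ on the projective scheme $Y_n$, with $z\in\mathbb{A}^1$, $G_0=E_n$ and $G_1=E_n'$. Since $G_0$ is rigid, cohomology and base change extends its identity map to a family of maps $G_0\to G_z$ for $z$ in a neighborhood of $0$. These are isomorphisms for all but finitely many $z$. The same applies to $G_1$, so $G_0\cong G_1$.

Finally, the spaces $\Hom(E_n,E_n')$ are finite-dimensional, so they satisfy the Mittag-Leffler condition. The image of $\Hom(E,E')$ in $\Hom(E_0,E_0')$ therefore equals that of $\Hom(E_n,E'_n)$ for large $n$, and contains an isomorphism. A map $E\to E'$ that is invertible on $X$ is invertible.
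\end{proof}

\subsection{Calculations on the cotangent bundle}
All the vanishing that we need on $Y$ comes from one lemma.

\begin{lemma}\label{lem:vanish}
Work over $\C$. Let $r\ge0$, and let $N$ be a bundle on $X$ such that $N(k)$ is acyclic for all $k\ge-r$. Then $H^i(Y;N\otimes\cK^{\otimes r})=0$ for $i\ge2$. If $\Gamma_*(N)$ is generated in degrees $\le1$, this also holds for $i=1$.
\end{lemma}
\begin{proof}
Let $U=(\C^2)^{\otimes r}$. Push the $B$-equivariant bundle $N\otimes U$ on $M$ forward along the affine map $M\to Y$, and let $\cA_w$ be the part of weight $w$ for the diagonal torus. The raising operator $e\in\operatorname{Lie}B$ gives an exact sequence
\begin{equation}\label{eq:e}
0\to N\otimes\cK^{\otimes r}\to\cA_0\xrightarrow{\ e\ }\cA_2\to0.
\end{equation}
Indeed, the kernel of $e$ on $\cA_0$ is the sheaf of $B$-invariants. Locally on $Y$ the pushforward is a sum of copies of the regular representation $\C[B]=\C[\alpha^{\pm1},\beta]$, on which $e=\alpha\,\partial/\partial\beta$ is surjective.

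Since $\widetilde M$ is the product of $W$ with the punctured cone over $X$, we have
\[H^i(\widetilde M;N\otimes U)=\bigoplus_kH^i(X;N(k))\otimes\C[y]\otimes U.\]
The three factors have weights $k$, at most $0$, and at most $r$. So only $k\ge-r$ contributes in nonnegative weights, and in those weights there is no higher cohomology. Now $M$ is cut out of $\widetilde M$ by the invariant nonzerodivisor $\langle x,y\rangle$. The long exact sequence shows that $\cA_0$ and $\cA_2$ are acyclic, and that their sections extend to $\widetilde M$. By \eqref{eq:e}, the first claim follows, and $H^1$ is the cokernel of $e\colon H^0(\cA_0)\to H^0(\cA_2)$.

Suppose that $\Gamma_*(N)$ is generated in degrees $\le1$. Then every section of $\cA_2$ is a sum of products $gf$, where $g\in H^0(X;N(k))$ with $k\le1$, and $f\in\C[x,y]\otimes U$ has weight $2-k>0$. The space $\C[x,y]\otimes U$ is a sum of finite-dimensional representations of $SL_2$, so its vectors of positive weight lie in the image of $e$. Write $f=ef'$, with $f'$ of weight $-k$. Since $g$ does not depend on $y$, we get $gf=e(gf')$.
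\end{proof}

\begin{proposition}\label{prop:Z}
Over $\C$, and over any field of large characteristic, we have
\[\Ext^{i}_Y(\cZ,\cZ)=0\quad(i\ge1),\qquad H^{i}(Y;\pi^*\sEnd(\cZ|_X))=0\quad(i\ge2).\]
Over $\C$, the bundle $\cZ$ is a tilting generator.
\end{proposition}
\begin{proof}
First work over $\C$. The bundle $\sEnd\cZ$ is a direct sum of bundles of the forms
\[\cO(k)\otimes\cK^{\otimes r}\ \ (k\ge-1,\ r\le2),\qquad\cS(k)\otimes\cK^{\otimes r}\ \ (k\ge0,\ r\le1),\qquad\cS_1\otimes\cS_2(1).\]
By (Q1) and Lemma~\ref{lem:spinor}, these satisfy both hypotheses of Lemma~\ref{lem:vanish}. The bundle $\sEnd(\cZ|_X)$ is a direct sum of bundles $\cO(k)$ with $k\ge-3$, $\cS(k)$ with $k\ge-1$, and $\cS_1\otimes\cS_2(1)$. These satisfy the first hypothesis with $r=0$. This proves both vanishing statements.

The corresponding groups over $\Z[\frac12]$ are thus torsion. They are finitely generated over $\Z[\frac12][\mathfrak{gl}_4]$, so a single positive integer kills them all. By base change, both statements hold in every odd characteristic not dividing that integer.

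By \cite[Lem.~1.2]{Kal08}, a bundle $\cZ$ without higher self-extensions is a tilting generator if $\RHom(\cZ,G)=0$ implies $G=0$ for $G\in D^-(\mathsf{Coh}(Y))$. For such a $G$, the sequence \eqref{eq:K} and its twist give $\RHom(\cO(1),G)=\RHom(\cO(-2),G)=0$ as well. By adjunction and (Q3), $\pi_*G=0$. Since $\pi$ is affine, $G=0$.
\end{proof}

\begin{remark}\label{rem:H}
In particular, $\cH=\cK(-1)$ is an extension of $\cO$ by $\cL^{-2}$ with $H^1(Y;\cH)=0$, as the introduction requires. Any such extension $\cH'$ gives the same $\cZ$. Indeed, the pushout of $\cH\leftarrow\cL^{-2}\to\cH'$ is an extension of $\cO$ both by $\cH$ and by $\cH'$, so $\cH\oplus\cO\cong\cH'\oplus\cO$. Dualizing and twisting gives $\cH(1)\oplus\cO(-1)\cong\cH'(1)\oplus\cO(-1)$.
\end{remark}

\subsection{Calculations on the zero section}
Let $\Bbbk$ have odd characteristic $p$. Since $(F_*\cO(\lambda))(1)\cong F_*\cO(\lambda+p)$, it is enough to study
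\[V_s=F_*\cO(p+s-2)\qquad(0\le s\le p).\]
Put $t=p-s$, and define
\[a(s)=d(p+s)-6d(s)-d(p-s),\qquad 4c=p^4-2d(s)-2d(t)-a(s)-a(t).\]
Expanding these polynomials gives
\begin{equation}\label{eq:positive}
6a(s)=2ps(2p^2-1)+s^3(4p-3s)+3s^2,\qquad 6c=st(p^2+st+1).
\end{equation}

\begin{lemma}\label{lem:frob}
We have
\[V_s\cong\cO(1)^{\oplus d(s)}\oplus\cO^{\oplus(a(s)+d(t))}\oplus\cO(-1)^{\oplus(a(t)+d(s))}\oplus\cO(-2)^{\oplus d(t)}\oplus(\cT\oplus\cT^\perp)^{\oplus c}.\]
\end{lemma}
\begin{proof}
We may assume $\Bbbk=\bar\Bbbk$. The projection formula gives $H^i(V_s\otimes N)=H^i((F^*N)(p+s-2))$ for every bundle $N$. Taking $N=\cO(k)$ shows that (Q2) applies to $V_s$. Duality for the finite flat map $F$, whose dualizing sheaf is $\omega_X^{1-p}=\cO(4p-4)$, gives $V_s^*(-1)\cong V_t$. Hence $\cO(k)$ and $\cS(k)$ occur in $V_s$ as often as $\cO(-1-k)$ and $\cS(-k)$, respectively, occur in $V_t$.

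We first locate the spinor summands. The Koszul complex of \eqref{eq:taut} is a resolution
\[0\to\Sym^{n-2}\Bbbk^4\otimes\cO(-1)\to\Sym^{n-1}\Bbbk^4\otimes\cS'\to\Sym^n\Bbbk^4\otimes\cO\to\Sym^n\cS^*\to0.\]
By (Q1), $(\Sym^n\cS^*)(b)$ is therefore acyclic for $b\ge-2$. There is also an exact sequence
\begin{equation}\label{eq:symp}
0\to F^*\cS^*\to\Sym^p\cS^*\to(\Sym^{p-2}\cS^*)(1)\to0.
\end{equation}
In a local basis $u,v$ of $\cS^*$, the subbundle is spanned by $u^p$ and $v^p$. The second map is the de Rham differential, which sends $u^iv^{p-i}$ to $iu^{i-1}v^{p-i-1}(v\,du-u\,dv)$. It follows that $H^2((F^*\cS^*)(b))=0$ for $b\ge-2$. On the other hand, if $\cS(k)$ is a summand of $V_s$, then Lemma~\ref{lem:spinor}(2) gives
\[0\ne H^2\big(V_s\otimes\cS^*(-k-2)\big)=H^2\big((F^*\cS^*)(s-2-p(k+1))\big).\]
This forces $k\ge0$. The same argument for $V_t$ gives $k\le0$, so $k=0$.

Next we count the line bundles. By (Q1),
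\[h^0(V_s(-2))=0,\qquad h^0(V_s(-1))=d(s),\qquad h^0(V_s)=d(p+s).\]
The spinor summands contribute nothing to these numbers, and $h^0(\cO(1))=6$. So no $\cO(k)$ with $k\ge2$ occurs, $\cO(1)$ occurs $d(s)$ times, and $\cO$ occurs $d(p+s)-6d(s)=a(s)+d(t)$ times. Duality gives the multiplicities for $k<0$.

Finally, the automorphism of $X$ sending a plane to its perpendicular preserves $V_s$ and exchanges $\cT$ with $\cT^\perp$. So these have the same multiplicity, which is $c$ because $V_s$ has rank $p^4$.
\end{proof}

\subsection{Summary}
By \eqref{eq:positive}, the numbers $a(s)$ and $a(t)$ are nonnegative. We can therefore define a bundle $\cZ_s$ on $Y$ by the following table.
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Summand & Restriction to $X$ & Multiplicity in $\cZ_s$\\
\hline
$\cO$ & $\cO$ & $a(s)$\\
$\cL^{-1}$ & $\cO(-1)$ & $a(t)$\\
$\cH\otimes\cL=\cK$ & $\cO(1)\oplus\cO(-1)$ & $d(s)$\\
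$\cH=\cK(-1)$ & $\cO\oplus\cO(-2)$ & $d(t)$\\
$\cT$ & $\cT$ & $c$\\
$\cT^\perp$ & $\cT^\perp$ & $c$\\
\hline
\end{tabular}
\end{center}
Lemma~\ref{lem:frob} says that $\cZ_s|_X\cong V_s$ in characteristic $p$. Together with Proposition~\ref{prop:Z}, the next result proves Theorem~\ref{th:main}.

\begin{theorem}
Let $E$ be a Kaledin bundle with parameter $\lambda$. If $\lambda\not\equiv-1,-2,-3\pmod p$, then a twist of $E$ by a line bundle is equiconstituted with $\cZ$. Otherwise, $E$ does not generate the derived category.
\end{theorem}
\begin{proof}
Let $s\in[0,p-1]$ be the residue of $\lambda+2$. We first show that a twist of $E$ is equiconstituted with $\cZ_s$.

Let $\cE$ be the splitting bundle from which $E$ arises. Two splittings of an Azumaya algebra differ by a line bundle, and $\cL$ generates $\operatorname{Pic}X$. So by \eqref{eq:D}, after twisting $\cE$ and $E$ by a power of $\cL$, we have $\cE|_X\cong V_s\cong\cZ_s|_X$. Proposition~\ref{prop:Z} gives $H^1(Y;\cO)=0$, hence $H^1(\cD_\lambda)=0$ by the order filtration. By formal functions, $\cE$ is rigid. The same proposition shows that $\cZ_s|_{\hY}$ is rigid and that $V_s$ satisfies the hypothesis of Lemma~\ref{lem:unique}. Therefore
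\[\cE\cong\cZ_s|_{\hY}.\]

Let $R$ be as in Definition~\ref{def:kaledin}, with maximal ideal $\mathfrak m$. An isomorphism between the lift of $\cE$ and $\cZ_s$ extends from $R/\mathfrak m^j$ to $R/\mathfrak m^{j+1}$, since the obstruction lies in $H^1(\sEnd\cE)\otimes\mathfrak m^j/\mathfrak m^{j+1}=0$. As each $Y_n$ is proper, the limit is an isomorphism over $R$. Extending scalars, we obtain an isomorphism $f\colon E|_{\hY}\to\cZ_s|_{\hY}$ over $\C$, with inverse $g$.

Both bundles are equivariant, so $\Hom(E,\cZ_s)$ and $\Hom(\cZ_s,E)$ are graded, with degrees bounded below. By formal functions, $f=\sum f_j$ and $g=\sum g_j$ are series of homogeneous maps defined on all of $Y$. The degree zero parts of $gf=1$ and $fg=1$ are the finite sums
\[\sum_jg_{-j}f_j=1_E,\qquad\sum_jf_jg_{-j}=1_{\cZ_s}.\]
Thus $E$ and $\cZ_s$ are equiconstituted.

If $\lambda\not\equiv-1,-2,-3$, then $s,t\ge2$. All six multiplicities in the table are then positive, so $\cZ_s$ is equiconstituted with $\cZ$. Otherwise $d(s)=0$ or $d(t)=0$; put $k=3$ or $k=2$ accordingly. Every summand of $\cZ_s^*(-k)|_X$ is then one of $\cO(-1),\cO(-2),\cO(-3),\cS(-1),\cS(-2)$, and these have no cohomology by (Q1). So $\RHom(\cZ_s,-)$ kills the sheaf $\cO_X(-k)$ on the zero section, and $E$ does not generate.
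\end{proof}

\section{Comparison to other work}\label{sec:compare}

\subsection{Comparison to Suter--Webster}
The proof in \cite{SW24} identifies $T^*X$ with a resolved Coulomb branch and matches the Pl\"ucker coordinates with KLRW diagrams. It then presents Kaledin's bundle as a module of diagrams by \cite[Th.~8.14]{Web22}, finds bases for its summands on two charts, and computes four transition matrices. None of these steps, and no lemma of that paper, is used above.

Because the diagrammatic bundle is one of Kaledin's, Theorem~\ref{th:main} applies to it. The calculation in \cite[\S3]{SW24} also records which KLRW idempotent cuts out which summand. That labeling is not part of Theorem~\ref{th:main}, and we have not rederived it.

\subsection{Comparison to Tseu and Toda--Uehara}
Toda and Uehara \cite[\S7]{TU10} built a tilting generator on $T^*X$ by forming extensions that kill groups such as $H^1(Y;\cL^{-2})$. Tseu \cite{Tse24} constructed explicit tilting generators on all $T^*\Gr(2,n)$, using the Borel--Weil--Bott theorem and an analysis of connecting maps. For $n=4$ Tseu's bundle is $\cZ\otimes\cL$, so the last assertion of Proposition~\ref{prop:Z} is also a case of that theorem. For the agreement with the bundle coming from quantization, \cite{Tse24} refers to \cite{SW24}.

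Lemma~\ref{lem:vanish} takes the place of those cohomology computations. The presentation $Y=M/B$ behind it comes from the classical dual pair $(O_6,SL_2)$, familiar from the work of Kraft and Procesi on nilpotent orbits \cite{KP82}.

\subsection{Comparison to work on Frobenius pushforwards}
The decomposition in Lemma~\ref{lem:frob} is a case of results of Langer \cite{Lan08} and Achinger \cite{Ach12}; see \cite{RSV19} for $F_*\cO$ on $\Gr(2,n)$. The strategy of applying (Q2) and then testing against Frobenius pullbacks of spinor bundles is Langer's. The use of \eqref{eq:symp} to control those pullbacks follows Samokhin \cite{Sam07}, whose study of tilting Frobenius pushforwards \cite{Sam09} was itself motivated by the splitting bundles of \cite{BMR08}.

The passage from characteristic $p$ to characteristic $0$ is the standard one of \cite{BK04,Kal08}. Lemma~\ref{lem:unique} adapts the well-known argument that an irreducible family contains at most one rigid object up to isomorphism. Our contribution is the observation that this argument applies on each infinitesimal neighborhood of the zero section, so that the Frobenius pushforward determines Kaledin's bundle.

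\begin{thebibliography}{BMR08}
\bibitem[Ach12]{Ach12} P. Achinger, \emph{Frobenius push-forwards on quadrics}, Comm. Algebra 40 (2012); arXiv:1005.0594.
\bibitem[BK04]{BK04} R. Bezrukavnikov and D. Kaledin, \emph{McKay equivalence for symplectic resolutions of quotient singularities}, Proc. Steklov Inst. Math. 246 (2004); arXiv:math/0401002.
\bibitem[BM13]{BM13} R. Bezrukavnikov and I. Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013); arXiv:1001.2562.
\bibitem[BMR08]{BMR08} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. 167 (2008); arXiv:math/0205144.
\bibitem[Kal08]{Kal08} D. Kaledin, \emph{Derived equivalences by quantization}, Geom. Funct. Anal. 17 (2008); arXiv:math/0504584.
\bibitem[Kap88]{Kap88} M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988), 479--508.
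\bibitem[Kn\"o87]{Kno87} H. Kn\"orrer, \emph{Cohen--Macaulay modules on hypersurface singularities I}, Invent. Math. 88 (1987), 153--164.
\bibitem[KP82]{KP82} H. Kraft and C. Procesi, \emph{On the geometry of conjugacy classes in classical groups}, Comment. Math. Helv. 57 (1982), 539--602.
\bibitem[Lan08]{Lan08} A. Langer, \emph{D-affinity and Frobenius morphism on quadrics}, Int. Math. Res. Not. (2008); arXiv:0707.0915 (whose numbering we follow).
\bibitem[R\v{S}V19]{RSV19} T. Raedschelders, \v{S}. \v{S}penko and M. Van den Bergh, \emph{The Frobenius morphism in invariant theory}, Adv. Math. 348 (2019); arXiv:1705.01832.
\bibitem[Sam07]{Sam07} A. Samokhin, \emph{On the D-affinity of quadrics in positive characteristic}, C. R. Math. Acad. Sci. Paris 344 (2007); arXiv:math/0612417.
\bibitem[Sam09]{Sam09} A. Samokhin, \emph{Tilting bundles via the Frobenius morphism}, arXiv:0904.1235.
\bibitem[SW24]{SW24} A. Suter and B. Webster, \emph{Tilting generator for the $T^*\Gr(2,4)$ Coulomb branch}, arXiv:2409.01379.
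\bibitem[Tse24]{Tse24} W. Tseu, \emph{Canonical tilting bundles: the first nonabelian examples}, arXiv:2407.16555.
\bibitem[TU10]{TU10} Y. Toda and H. Uehara, \emph{Tilting generators via ample line bundles}, Adv. Math. 223 (2010); arXiv:0804.4256.
\bibitem[Web19]{Web19} B. Webster, \emph{Coherent sheaves and quantum Coulomb branches I: tilting bundles from integrable systems}, arXiv:1905.04623.
\bibitem[Web22]{Web22} B. Webster, \emph{Coherent sheaves and quantum Coulomb branches II: quiver gauge theories and knot homology}, arXiv:2211.02099.
\end{thebibliography}
\end{document}
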